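\documentclass{amsart}
\usepackage{amssymb}

\title[Automorphisms of Lie Algebras of Polynomial Vector Fields]
{Automorphisms of Lie Algebras of Polynomial Vector Fields: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\name}[1]{\textsc{#1\/}}
\newcommand{\An}{{\mathbb A}^{n}}
\newcommand{\Aone}{{\mathbb A}^{1}}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\AutL}{Aut_{Lie}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\VF}{Vec}
\DeclareMathOperator{\Div}{Div}
\newcommand{\VFc}{\VF^{c}}
\newcommand{\VFzero}{\VF^{0}}
\renewcommand{\phi}{\varphi}

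\begin{document}

\begin{abstract}
We give a short, self-contained proof that $\Aut(\An)$, $n\geq 2$, is the automorphism group of each of three Lie algebras: all polynomial vector fields on $\An$, those of constant divergence, and those of divergence zero. One argument covers the three cases, over any field of characteristic zero. It uses only the \name{Leibniz} rule, unique factorization and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a field of characteristic zero and $R:=K[x_{1},\ldots,x_{n}]$. The polynomial vector fields on $\An$ are the $K$-derivations of $R$. They form the Lie algebra $\VF(\An)=\bigoplus_{i}R\,\partial_{i}$, where $\partial_{i}:=\partial/\partial x_{i}$. With $\Div(\sum_{i}f_{i}\partial_{i}):=\sum_{i}\partial_{i}(f_{i})$, the conditions $\Div\delta=0$ and $\Div\delta\in K$ define Lie subalgebras
$$
\VFzero(\An)\subset\VFc(\An)\subset\VF(\An).
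$$
A polynomial automorphism $\phi\in\Aut(\An)$, with comorphism $\phi^{*}\colon R\simto R$, acts on vector fields by $\Ad(\phi)\delta:=(\phi^{*})^{-1}\circ\delta\circ\phi^{*}$. This action preserves both subalgebras. Indeed, the Lie derivative of $\omega:=dx_{1}\wedge\cdots\wedge dx_{n}$ along $\delta$ is $(\Div\delta)\,\omega$, and $\phi^{*}\omega\in K^{*}\omega$, so that $\Div(\Ad(\phi)\delta)=(\phi^{*})^{-1}(\Div\delta)$.

Our purpose is to give a simple proof of the following known result.

\begin{mthm}
Let $L$ be $\VF(\An)$, $\VFc(\An)$ or $\VFzero(\An)$, with $n\geq 2$ in the last case. Then $\Ad\colon\Aut(\An)\to\AutL(L)$ is an isomorphism. Hence, for $n\geq 2$, the map $\Ad$ and the restriction maps are isomorphisms
$$
\Aut(\An) \simto \AutL(\VF(\An)) \simto \AutL(\VFc(\An)) \simto \AutL(\VFzero(\An)).
$$
\end{mthm}

\begin{rem}
For $n=1$ the theorem gives the first two isomorphisms. The third one fails, because translations act trivially on $\VFzero(\Aone)=K\partial_{1}$. So the condition $n\geq2$, which is tacit in the arXiv version of \cite{KR17}, is necessary.
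\end{rem}

In this form the theorem is due to \name{Kraft} and \name{Regeta} \cite{KR17} and to \name{Bavula} \cite{Ba17a,Ba17b}. The cases $\VF(\An)$ and $\VFzero(\An)$ had been announced by \name{Rudakov} \cite{Ru86}, with a sketch based on subalgebras of finite codimension. For $\VF(\An)$ see also \name{Kulikov} \cite{Ku92} and \name{Siebert} \cite{Si96}.

The hard case is $\VFzero(\An)$, which is not an $R$-module. The arXiv version of \cite{KR17} treats it with \name{Darboux} polynomials and \'etale morphisms. That proof also uses orbits of unipotent groups, the vanishing of $H^{1}(\mathfrak{sl}_{n},K^{n})$, \name{Pieri}'s formula and the simplicity of $\VFzero(\An)$. In \cite{Ba17b} one works with an explicit basis of $\VFzero(\An)$, its weight decomposition and its commutation relations. None of this is needed below.

We keep the plan of \name{Bavula}, which also underlies \cite{KR17}: first arrange that a given automorphism fixes the $\partial_{i}$ (section~\ref{part1.sec}), then show that it comes from a translation (section~\ref{part2.sec}). The simplification has two sources.
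\begin{itemize}
\item A vector field which acts locally nilpotently on $\VFzero(\An)$ acts locally nilpotently on $R$. This follows in a few lines by applying its formal flow to the fields $x_{i}^{k}\partial_{j}$ (Lemma~\ref{flow.lem}).
\item In the second step it suffices to look at the single family $x_{1}^{d}\partial_{2}$, provided we do so in every linear coordinate system.
\end{itemize}

\begin{rem}
The other ingredients are known, and we include their short proofs. Lemma~\ref{slice.lem} is, for $B=R$, a theorem of \cite{Ba17a}, proved there by a longer induction on slices. The centralizer argument in section~\ref{part1.sec} and the induction on the degree in section~\ref{part2.sec} are adapted from the case $\VF(\An)$ in \cite{Ba17a}; the former is also in \cite{KR17}. Lemma~\ref{shear.lem} is due to \name{Anders\'en} \cite{An90}. The idea of combining $e^{t\delta}$ with a common denominator for all powers of an element, used in Lemma~\ref{flow.lem}, goes back to \name{Seidenberg}'s work on integral closures \cite{Se66}.
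\end{rem}

From now on $L$ is as in the Main Theorem, and $\s:=\langle\partial_{1},\ldots,\partial_{n}\rangle\subset L$ is the space of constant vector fields. Since $[\partial_{i},\sum_{j}f_{j}\partial_{j}]=\sum_{j}\partial_{i}(f_{j})\partial_{j}$, the subalgebra $\s$ is its own centralizer in $L$, and $\ad\xi$ is locally nilpotent on $L$ for all $\xi\in\s$. Here a linear operator is called \emph{locally nilpotent} if every vector is killed by some power of it.

\section{Locally nilpotent vector fields}

\begin{lem}\label{flow.lem}
Let $\delta,\mu\in\VF(\An)$, $\mu\neq0$, and let $f\in R$. If each of the fields $f^{k}\mu$, $k\geq0$, is killed by some power of $\ad\delta$, then $f$ is killed by some power of $\delta$.
\end{lem}
\begin{proof}
Put $F:=e^{t\delta}f=\sum_{m}\delta^{m}(f)\,t^{m}/m!\in R[[t]]$. We have to show that $F\in R[t]$. The \name{Leibniz} rule $[\delta,f\nu]=\delta(f)\nu+f[\delta,\nu]$ gives $e^{t\ad\delta}(f\nu)=F\cdot e^{t\ad\delta}\nu$ for every vector field $\nu$. Therefore
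$$
e^{t\ad\delta}(f^{k}\mu)=F^{k}\cdot e^{t\ad\delta}\mu\quad\text{in }\textstyle\bigoplus_{i}R[[t]]\,\partial_{i}.
$$
By assumption, the left hand side is polynomial in $t$. So if $g$ is a non-zero component of $e^{t\ad\delta}\mu$, then $gF^{k}\in R[t]$ for all $k\geq0$. The cases $k=0,1$ show that $F=p/q$ with coprime $p,q$ in the factorial ring $R[t]$. Then $q^{k}$ divides $g$ for all $k$, and so $q$ is a unit.
\end{proof}

\begin{cor}\label{lnd.cor}
Assume that $n\geq2$ or that $L=\VF(\An)$. If $\delta\in L$ and $\ad\delta$ is locally nilpotent on $L$, then $\delta$ is locally nilpotent on $R$.
\end{cor}
\begin{proof}
For each $i$ there is a $j$ such that $x_{i}^{k}\partial_{j}\in L$ for all $k$: if $n\geq 2$, take any $j\neq i$. By the lemma, each $x_{i}$ is killed by a power of $\delta$. By the \name{Leibniz} rule, so is every polynomial.
\end{proof}

\begin{lem}\label{slice.lem}
Let $B\supset K$ be a commutative $K$-algebra, and let $\uu$ be an $m$-dimensional space of commuting locally nilpotent derivations of $B$ whose common kernel $B^{\uu}$ is $K$. Then $B$ is a polynomial ring $K[y_{1},\ldots,y_{m}]$ in such a way that $\uu=\langle\partial/\partial y_{1},\ldots,\partial/\partial y_{m}\rangle$.
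\end{lem}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. If $m>0$, then $B/K\neq0$, and the commuting locally nilpotent operators from $\uu$ have a common non-zero null vector in $B/K$. Thus there is a $y\in B\setminus K$ with $\uu(y)\subset K$. As $y\notin B^{\uu}$, we can write $\uu=K\xi\oplus\uu'$ where $\xi(y)=1$ and $\uu'(y)=0$.

Then $B$ is the polynomial ring $C[y]$ over $C:=\ker\xi$. In fact, applying $\xi^{d}$ to a relation of degree $d$ for $y$ over $C$ shows that its leading coefficient vanishes. And if $\xi^{d+1}(b)=0$, then $\xi^{d}(b)\in C$ and $\xi^{d}$ kills $b-\xi^{d}(b)\,y^{d}/d!$, so that $b\in C[y]$ by induction on $d$.

Now $\uu'$ preserves $C$, it acts faithfully on $C$ because it kills $y$, and $C^{\uu'}=B^{\uu}=K$. Apply the induction hypothesis to $C$ and $\uu'$, and put $y_{m}:=y$.
\end{proof}

\section{Proof of the Main Theorem, part I}\label{part1.sec}

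\begin{thm}\label{thm1}
For every $\theta\in\AutL(L)$ there is a $\phi\in\Aut(\An)$ such that $\theta(\partial_{i})=\Ad(\phi)\partial_{i}$ for all $i$.
\end{thm}
\begin{proof}
If $L=\VFc(\Aone)=\langle\partial_{1},x_{1}\partial_{1}\rangle$, then $\theta$ preserves $[L,L]=K\partial_{1}$, and we can take for $\phi$ a scalar multiplication. So assume that $n\geq2$ or that $L=\VF(\An)$.

Like $\s$, the subalgebra $\uu:=\theta(\s)$ has dimension $n$, is its own centralizer in $L$, and its elements act locally nilpotently on $L$. By Corollary~\ref{lnd.cor} they are locally nilpotent on $R$.

Choose a non-zero $\xi\in\uu$, with $\Div\xi=0$ in case $L\neq\VF(\An)$. This is possible since $\Div$ is then a linear form on $\uu$ and $n\geq2$. For $f\in R^{\uu}$ we have $\Div(f\xi)=f\Div\xi$, so $f\xi\in L$. Moreover, $f\xi$ commutes with $\uu$, hence lies in $\uu$. Thus $R^{\uu}$ is a finite dimensional subalgebra of $R$, that is, $R^{\uu}=K$.

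Lemma~\ref{slice.lem} now gives $R=K[y_{1},\ldots,y_{n}]$ with $\uu=\langle\partial/\partial y_{1},\ldots,\partial/\partial y_{n}\rangle$. After a linear change of the $y_{i}$ we have $\theta(\partial_{i})=\partial/\partial y_{i}$ for all $i$. Define $\phi$ by $\phi^{*}(y_{i})=x_{i}$.
\end{proof}

\section{Proof of the Main Theorem, part II}\label{part2.sec}

\begin{thm}\label{thm2}
If $\theta\in\AutL(L)$ fixes $\partial_{1},\ldots,\partial_{n}$, then $\theta=\Ad(\tau)$ for a translation $\tau$.
\end{thm}

We say that $\sum_{i}f_{i}\partial_{i}$ is \emph{homogeneous of degree $d$} if all the $f_{i}$ are. Each of the three Lie algebras is spanned by its homogeneous elements. A \emph{shear} is a vector field which has the form $x_{1}^{d}\partial_{2}$, $d\geq0$, in some linear coordinate system. Equivalently, it is a field $\ell^{d}\nu$, where $\ell\neq0$ is a linear form, $0\neq\nu\in\s$, and $\nu(\ell)=0$.

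\begin{lem}\label{shear.lem}
For $n\geq2$, the shears span $\VFzero(\An)$.
\end{lem}
\begin{proof}
For $g\in R$ put $D_{ij}(g):=\partial_{j}(g)\partial_{i}-\partial_{i}(g)\partial_{j}$. If $\delta=\sum_{i}f_{i}\partial_{i}$ is homogeneous of degree $d$ and $\Div\delta=0$, then \name{Euler}'s formula gives
$$
\sum_{i,j}D_{ij}(x_{j}f_{i})=(n+d)\,\delta-\delta,
$$
a non-zero multiple of $\delta$. By polarization, $x_{j}f_{i}$ is a linear combination of powers $\ell^{d+1}$ of linear forms. Finally, $D_{ij}(\ell^{d+1})=(d+1)\,\ell^{d}D_{ij}(\ell)$ is zero or a shear, because the constant field $D_{ij}(\ell)$ kills $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
If $\delta\in L$ and $\theta$ fixes all the $[\partial_{i},\delta]$, then $\theta(\delta)-\delta$ commutes with $\s$, and so
\begin{equation}\label{const.eq}
\theta(\delta)-\delta\in\s.
\end{equation}
Call a vector field of the form $\sum_{i}a_{i}x_{i}\partial_{i}$, $a_{i}\in K$, \emph{diagonal}. Let $E:=\sum_{i}x_{i}\partial_{i}$, and put $H:=E-nx_{n}\partial_{n}$ if $L=\VFzero(\An)$, and $H:=E$ otherwise. In both cases $H=\sum_{i}c_{i}x_{i}\partial_{i}$ belongs to $L$, and all $c_{i}$ are non-zero. By \eqref{const.eq} we can therefore write $\theta(H)=\sum_{i}c_{i}(x_{i}+b_{i})\partial_{i}$ with $b_{i}\in K$, and this equals $\Ad(\tau)H$ for a translation $\tau$. Replacing $\theta$ by $\Ad(\tau)^{-1}\circ\theta$, we may assume that $\theta$ fixes $H$ as well as the $\partial_{i}$. We claim that $\theta$ is then the identity, and use the following criterion.

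\smallskip
\begin{itemize}
\item[$(*)$] \emph{Let $\delta\in L$, and let $h=\sum_{i}a_{i}x_{i}\partial_{i}\in L$ satisfy $[h,\delta]=\lambda\delta$, where $\lambda+a_{i}\neq0$ for all $i$. If $\theta$ fixes $h$ and all the $[\partial_{i},\delta]$, then $\theta$ fixes $\delta$.}
\end{itemize}
\smallskip
Indeed, $\nu:=\theta(\delta)-\delta$ lies in $\s$ by \eqref{const.eq} and satisfies $[h,\nu]=\lambda\nu$. But the eigenvalues of $\ad h$ on $\s$ are the $-a_{i}$, so $\nu=0$.

\par\smallskip
(a) Let $L\neq\VFzero(\An)$. If $\delta\in L$ is homogeneous of degree $d\geq1$, then $[E,\delta]=(d-1)\delta$, and the $[\partial_{i},\delta]$ have degree $d-1$. So $(*)$ with $h=E$ shows, by induction on $d$, that $\theta$ fixes $\delta$.

\par\smallskip
(b) Let $L=\VFzero(\An)$. By $(*)$ with $h=H$ and $\lambda=0$, all diagonal fields in $L$ are fixed. For $i\neq j$ we have
$$
[x_{i}\partial_{i}-x_{j}\partial_{j},\,x_{i}^{d}\partial_{j}]=(d+1)\,x_{i}^{d}\partial_{j}
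\quad\text{and}\quad
[\s,x_{i}^{d}\partial_{j}]\subset Kx_{i}^{d-1}\partial_{j}\qquad(d\geq1).
$$
So $(*)$ with $h=x_{i}\partial_{i}-x_{j}\partial_{j}$ shows, by induction on $d$, that $\theta$ fixes every $x_{i}^{d}\partial_{j}$.

Taking $d=1$ and adding the diagonal fields, we see that $\theta$ fixes all linear vector fields of divergence zero. This property does not depend on the choice of linear coordinates, nor does the fact that $\theta$ is the identity on $\s$. The last induction used nothing else, so it applies in every linear coordinate system. Thus $\theta$ fixes all shears, and the claim follows from Lemma~\ref{shear.lem}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $\theta\in\AutL(L)$, and choose $\phi$ as in Theorem~\ref{thm1}. By Theorem~\ref{thm2}, $\Ad(\phi)^{-1}\circ\theta=\Ad(\tau)$ for a translation $\tau$. Hence $\Ad$ is surjective.

If $\Ad(\phi)$ is the identity on $L$, then $\phi^{*}$ commutes with every element of $L$. Given $i$, choose $j$ with $x_{i}\partial_{j}\in L$. Then
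$$
\phi^{*}(x_{i})=\phi^{*}\bigl(x_{i}\partial_{j}(x_{j})\bigr)=x_{i}\,\partial_{j}(\phi^{*}x_{j})=x_{i}\,\phi^{*}(\partial_{j}x_{j})=x_{i}.
$$
Hence $\Ad$ is injective. Finally, since all automorphisms have the form $\Ad(\phi)$, they preserve the smaller Lie algebras. So the restriction maps are defined, and they are isomorphisms because they commute with $\Ad$.
\end{proof}

\end{document}
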